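\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Med}{\mathrm{Median}}

\begin{document}

\title{Deliberation, Dictatorship, and the\\ Optimal Randomized Ratio for Page Migration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In page migration, a page of size $D$ sits at a point of a metric space and serves requests that arrive online. Serving a request costs its distance from the page, and moving the page costs $D$ times the distance moved. In 1994, Westbrook gave a randomized algorithm whose competitive ratio against an oblivious adversary tends to $(3+\sqrt5)/2\approx 2.618$ as $D$ grows, while the known lower bound $2+1/(2D)$ tends to $2$. His algorithm never looks at a distance: it occasionally hands the page to the latest requester. Can an algorithm that understands the geometry do better? We show that it cannot. For every $D$ we determine the optimal randomized ratio $c_D$ over all metric spaces; it is $14/5$ for $D=1$ and tends to $(3+\sqrt5)/2$. The lower bound parallels the advantage of sequential deliberation over dictatorship in social choice. The offline page repeatedly moves to the median of its position and two requests, and we surround these medians with decoys so that an online algorithm can do no better than a dictator. We further show that $c_D$ is the optimal ratio over finite-dimensional normed spaces, for both deterministic and randomized algorithms.
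\end{abstract}

\section{Introduction}
Suppose a company keeps a single copy of a large database, which is queried from offices around the world. Demand drifts over time, so the company must occasionally pay to move the data. One simple policy is to pick a query now and then, and ship the data to the office that issued it. This seems wasteful. A site lying between several active offices may serve them far better than any one office does, even if that site never issues a query. One would expect a policy that searches for such compromise sites to have a better guarantee.

This is the \emph{page migration} problem of Black and Sleator~\cite{BS}, one of the original problems of competitive analysis. The simple policy is Westbrook's algorithm~\cite{W}. To our knowledge, its guarantee for general metric spaces has not been improved in over thirty years, and the optimal randomized ratio has remained open; see the survey~\cite{B}.

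We approach the problem as one of repeated social choice, in which the requests are agents and the position of the page is the outcome. In these terms Westbrook's algorithm is a random dictatorship. We ask how much compromise can gain over dictatorship, and whether an online algorithm can collect that gain.

\paragraph{Summary of Contributions.} We prove two tight bounds, each for every page size.
\begin{itemize}
\item Random dictatorship has the optimal competitive ratio among all randomized algorithms for general metric spaces.
\item The same ratio is optimal over finite-dimensional normed spaces, where it is attained deterministically.
\end{itemize}

\subsection{Background: Sequential Deliberation}
Fain, Goel, Munagala and Sakshuwong~\cite{FGMS} study agents with ideal points in a metric space, and seek an outcome with small total distance to these points. In their \emph{sequential deliberation}, two agents at a time bargain, with the previous outcome as the fallback. On a median graph, and in particular on a tree, the new outcome is the median of the old outcome and the two ideal points. This is the unique vertex lying on a shortest path between each two of the three.

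The power of the process is that the median need not be anybody's ideal point. With random pairs of agents it approaches a $1.208$-approximation on median graphs. In contrast, a rule that must pick an ideal point loses a factor approaching $2$ on a star with one agent at each leaf. Fain et al.\ also show that the advantage disappears in general metrics. They add to the star a private vertex for each pair of leaves, which attracts that pair and is bad for everybody else. We call such vertices \emph{decoys}.

\subsection{The Approach: Medians Behind Decoys}
The moves of our \emph{offline} player resemble sequential deliberation. First we stretch the star into a caterpillar, that is, a path (the spine) with one leaf attached to each vertex. When the leaves are requested in order, successive medians walk along the spine. A dictator must instead hop from leaf to leaf, and either hops often or falls far behind. With the right edge lengths, the ratio of the two costs is exactly the guarantee of random dictatorship.

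This is not yet a lower bound, because an online algorithm could walk along the spine too. We therefore let the requests follow a random word, and give each possible word its own spine. At any time many spines fit the past equally well, and almost all of them are exposed as decoys by the next request. Figure~\ref{fig:adv} gives the construction.

\begin{figure}[htbp]
\centering
\fbox{\parbox{0.95\linewidth}{
The parameters are lengths $a,b$ and integers $q,m\ge2$. Words are over the alphabet $\{1,\dots,q\}$. The empty word is $\emptyset$, and $\sigma[i]$ is the prefix of $\sigma$ of length $i$.
\begin{enumerate}
\item The graph $G$ has a \emph{request vertex} $r_w$ for each word $w$ of length at most $m$.
\item For each word $\sigma$ of length exactly $m$, it has \emph{spine vertices} $s_{\sigma,0},\dots,s_{\sigma,m}$, with
\begin{enumerate}
\item a \emph{spine edge} of length $b$ between $s_{\sigma,i-1}$ and $s_{\sigma,i}$ for $1\le i\le m$;
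\item a \emph{leg} of length $a$ between $s_{\sigma,i}$ and $r_{\sigma[i]}$ for $0\le i\le m$.
\end{enumerate}
\item A \emph{run} draws a uniformly random word $\sigma$ of length $m$ and requests $r_{\sigma[1]},r_{\sigma[2]},\dots,r_{\sigma[m]}$.
\end{enumerate}}}
\caption{The decoy graph and its random requests.}\label{fig:adv}
\end{figure}

\subsection{Analytical Model: Page Migration}
\paragraph{Costs.} We are given a metric space with distance $d$, an integer $D\ge1$, and an initial position $p_0$. At step $t$ a request $x_t$ arrives, and the algorithm pays $d(p_{t-1},x_t)$ to serve it. It then chooses any point $p_t$ of the space and pays $D\cdot d(p_{t-1},p_t)$ to move there. An online algorithm knows the whole space in advance, but chooses $p_t$ without seeing later requests.

\paragraph{Competitive Ratio.} Let $\ALG$ be the total cost of the algorithm and $\OPT$ the least cost achievable in hindsight. A randomized algorithm is \emph{$c$-competitive} if $\E[\ALG]\le c\cdot\OPT+\beta$ for every fixed request sequence, where $\beta$ does not depend on the sequence. In other words, the adversary is oblivious.

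\subsection{Our Results}
Throughout the paper, $k$ is the largest integer with $k(k+1)\le 2Dk+4D^2$, and
\begin{equation}\label{eq:cD}
c_D=\frac{2k(k+1)+4D(k+1)+4D^2}{k(k+1)+4D^2}.
\end{equation}

\paragraph{General Metric Spaces.} Random dictatorship is $c_D$-competitive in every metric space. Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:metric}, gives for each $\epsilon>0$ a finite metric space on which no randomized algorithm has ratio below $c_D-\epsilon$. The table compares this with the two-point lower bound of~\cite{CLRW}, the best we know of for general $D$.
\begin{center}
\begin{tabular}{l|ccccc}
$D$ & $1$ & $2$ & $3$ & $10$ & $D\to\infty$\\ \hline
$2+1/(2D)$ & $2.5$ & $2.25$ & $2.167$ & $2.05$ & $2$\\
Optimal ratio $c_D$ & $2.8$ & $2.696$ & $2.667$ & $2.632$ & $(3+\sqrt5)/2$
\end{tabular}
\end{center}
The limit $(3+\sqrt5)/2$ remains optimal when the algorithm may look $o(D)$ requests ahead.

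\paragraph{Normed Spaces.} In a normed space, the expected position of a randomized algorithm is itself a legal position, so ratio $c_D$ is attained deterministically. Such a space also offers many compromise points that our graph lacks. Nevertheless, we show in Section~\ref{sec:norm} that the lower bound $c_D-\epsilon$ holds in a suitable finite-dimensional normed space.

\subsection{Related Work}
The closest earlier works are~\cite{W} and~\cite{CLRW}. Westbrook~\cite{W} introduced the counter-based algorithms that give the upper bound. He also showed that $3$ is the optimal ratio against an adaptive online adversary. Chrobak, Larmore, Reingold and Westbrook~\cite{CLRW} showed that $2+1/(2D)$ is the optimal randomized ratio on two points, and attained it on trees and products of trees. They also derandomized Westbrook's algorithm in normed spaces. We include short proofs of the upper bounds that we need, but only the lower bounds are new. The ratio $2+1/(2D)$ is also attainable on uniform metrics~\cite{LRWY}. In Euclidean space with $D=1$, Khorramian and Matsubayashi~\cite{KM} improved $2.8$ to $2.75$. Our results show that no such improvement holds for all norms.

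For deterministic algorithms on general metrics, Bienkowski, Byrka and Mucha~\cite{BBM} obtained ratio $4$, improving on~\cite{BCI}, and Matsubayashi~\cite{M} proved a lower bound of $3+\Omega(1)$. The paper~\cite{BBM} also proves a lower bound for deterministic algorithms with phases of fixed length. It uses a bipartite gadget to conceal the offline page, which is similar in spirit to the decoys of~\cite{FGMS} and to ours. We must conceal an entire trajectory, from algorithms that are randomized and may move at any time.

\section{Deliberation and Dictatorship on a Caterpillar}\label{sec:cat}
In this section we fix the edge lengths and explain where $c_D$ comes from. Set
\[
a=k(k+1),\qquad b=4D,\qquad \gamma=2a+b(k+1)+Db,
\]
so that $c_D=\gamma/(a+Db)$. Consider the tree in Figure~\ref{fig:cat}. Its spine $s_0,s_1,\dots$ has edges of length $b$, and a leaf $r_t$ is joined to $s_t$ by a leg of length $a$. The request at time $t$ is $r_t$.

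\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\draw[thick] (0,0)--(7,0);
\foreach \i in {0,1,2,3,4}{
\draw[thick] (1.6*\i,0)--(1.6*\i,1.1);
\fill (1.6*\i,0) circle (0.08) node[below=2pt]{$s_{\i}$};
\fill[red] (1.6*\i,1.1) circle (0.08);
\node[above=2pt] at (1.6*\i,1.1) {$r_{\i}$};}
\node[left] at (0,0.55) {$a$};
\node[above] at (0.8,0) {$b$};
\end{tikzpicture}
\caption{Deliberation follows the spine, while a dictator is confined to the leaves.}\label{fig:cat}
\end{figure}

\begin{lemma}\label{lem:delib}
Let $o_0=r_0$ and $o_t=\Med(o_{t-1},r_t,r_{t+1})$. Then $o_t=s_t$ for all $t\ge1$. Serving $r_t$ from $o_t$ and then moving to $o_{t+1}$ costs $a+Db$.
\end{lemma}
\begin{proof}
By induction, $o_{t-1}$, $r_t$ and $r_{t+1}$ lie in three different components of the tree with $s_t$ removed, so their median is $s_t$. Service crosses one leg, and the move crosses one spine edge.
\end{proof}

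A \emph{dictator of period $j$} moves the page to the current request once every $j$ steps. Define
\[
A_j=2+\frac{2D}{j},\qquad B_j=1+\frac{j+1}{2D}.
\]
On the caterpillar, one period costs $\sum_{i=1}^j(2a+bi)+D(2a+bj)$, which is $aA_j+DbB_j$ per request. The next lemma shows that the best periods are $k$ and $k+1$, and that both pay $\gamma$ per request.

\begin{lemma}\label{lem:const}
For all $j\ge1$ we have $aA_j+DbB_j\ge\gamma$, with equality for $j\in\{k,k+1\}$. There is a random variable $J\in\{k,k+1\}$ with $\E[A_J]=\E[B_J]=c_D$. Moreover $k\ge2D$, $c_D\le3$, and $c_D\to(3+\sqrt5)/2$ as $D\to\infty$.
\end{lemma}
\begin{proof}
Since $2Da=bk(k+1)/2$,
\[
aA_j+DbB_j-\gamma=\frac{2Da}{j}+\frac{b(j+1)}2-b(k+1)=\frac{b}{2j}(j-k)(j-k-1).
\]
This proves the first claim. The inequality $A_j\ge B_j$ is equivalent to $j(j+1)\le2Dj+4D^2$, so $A_k\ge B_k$ and $A_{k+1}<B_{k+1}$. Hence some mixture $J$ of $k$ and $k+1$ has $\E[A_J]=\E[B_J]$. By the first claim, the common value is $\gamma/(a+Db)=c_D$.

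The integer $j=2D$ satisfies $j(j+1)\le2Dj+4D^2$, so $k\ge2D$ and $A_{k+1}\le c_D\le A_k\le3$. Finally $k/D\to1+\sqrt5$, so both $A_k$ and $A_{k+1}$ tend to $2+2/(1+\sqrt5)=(3+\sqrt5)/2$.
\end{proof}

\section{The Optimal Ratio in General Metric Spaces}\label{sec:metric}
We first recall why the caterpillar is the worst case for random dictatorship. We then show that, once decoys are added, it is equally bad for every algorithm.

\subsection{Upper Bounding the Ratio}
\emph{Random dictatorship} draws $J$ as in Lemma~\ref{lem:const}, and a uniform residue $\rho$ modulo $J$. It moves the page to $x_t$ whenever $t\equiv\rho\pmod J$.

\begin{theorem}[essentially Westbrook~\cite{W}]\label{thm:upper}
In every metric space, random dictatorship satisfies $\E[\ALG]\le c_D\cdot\OPT$.
\end{theorem}
\begin{proof}
Let $o_t$ be the point from which an optimal solution serves $x_t$, and put $x_t=o_t=p_0$ for $t\le0$. Let $S=\sum_t d(o_t,x_t)$ and $M=\sum_t d(o_{t-1},o_t)$, so that $\OPT=S+DM$. Applying the triangle inequality along $x_{t-i},o_{t-i},\dots,o_t,x_t$ gives
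\[
\sum_t d(x_{t-i},x_t)\le 2S+iM.
\]
Condition on $J=j$. Request $x_t$ is served from $x_{t-i}$, where $i$ is uniform in $\{1,\dots,j\}$. With probability $1/j$ the page moves at step $t$, from $x_{t-j}$ to $x_t$. The expected cost is therefore at most
\[
\frac1j\sum_{i=1}^j(2S+iM)+\frac Dj(2S+jM)=A_j\,S+B_j\,DM.
\]
Averaging over $J$ gives $c_D(S+DM)$.
\end{proof}

\subsection{A Potential for the Decoy Graph}
Let $G$ be the graph of Figure~\ref{fig:adv} with the lengths $a,b$ of Section~\ref{sec:cat}, and let $d$ be its shortest path metric. A function $g$ on the vertices is \emph{$L$-Lipschitz} if $|g(x)-g(y)|\le L\,d(x,y)$ for all $x,y$. It suffices to check this on edges.

\begin{definition}
The \emph{word} of $r_w$ is $w$, and the word of $s_{\sigma,i}$ is $\sigma$. A vertex lies \emph{under} a word $v$ if $v$ is a prefix of its word. A \emph{child} of a word $u$ of length less than $m$ is obtained by appending one letter to $u$. The \emph{lag} $\ell_u(w)$ is the length of $u$ minus the length of the longest common prefix of $u$ and $w$.
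\end{definition}

Think of $r_u$ as the latest request. Then $\ell_u(w)$ counts the steps since the run last agreed with $w$. Any vertex lies under at most one of the $q$ children of $u$, and this is why the next request is hard to anticipate.

For $j\ge1$ and $\ell\ge0$, let
\[
h_j=b\cdot\max\{k+1-j,\,0\},\qquad \psi(\ell)=\sum_{j=1}^{\ell}h_j.
\]
The sequence $h_j$ is nonincreasing and $\psi$ is nondecreasing. Since $k\ge2D$,
\begin{equation}\label{eq:h}
0\le h_j\le bk\le 2a,\qquad 0\le\psi(\ell)\le \tfrac12bk(k+1)=2Da.
\end{equation}
For each word $u$, define a potential $\Phi_u$ on the vertices by
\begin{align*}
\Phi_u(r_w)&=Db\,\ell_u(w)+\psi(\ell_u(w)),\\
\Phi_u(s_{\sigma,i})&=Db\,\ell_u(\sigma[i])+Da+\tfrac12\psi(\ell_u(\sigma)).
\end{align*}
Informally, $\Phi_u(x)$ is the extra cost that the algorithm owes for being at $x$ instead of $r_u$. The first lemma says that moving cannot reduce this debt by more than the move costs.

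\begin{lemma}\label{lem:move}
The function $\Phi_u$ is nonnegative and $D$-Lipschitz, and $\Phi_u(r_u)=0$. If $v$ is a child of $u$, then $\Phi_v\ge\Phi_u$ at every vertex.
\end{lemma}
\begin{proof}
Nonnegativity and $\Phi_u(r_u)=0$ are immediate. Along a spine edge, only $\ell_u(\sigma[i])$ changes, and by at most one. So $\Phi_u$ changes by at most $Db$. Across a leg, with $w=\sigma[i]$,
\[
\Phi_u(s_{\sigma,i})-\Phi_u(r_w)=Da-\Big(\psi(\ell_u(w))-\tfrac12\psi(\ell_u(\sigma))\Big).
\]
Since $w$ is a prefix of $\sigma$, we have $\ell_u(w)\ge\ell_u(\sigma)$. By~\eqref{eq:h} the bracket lies in $[0,2Da]$, so the difference has absolute value at most $Da$. The last claim holds because $\ell_v(w)\ge\ell_u(w)$ for every word $w$.
\end{proof}

The second lemma says that, unless the algorithm has guessed the next letter, its service cost and new debt add up to at least $\gamma$. We state it as an identity, since Section~\ref{sec:norm} needs that form.

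\begin{lemma}\label{lem:serve}
Let $v$ be a child of $u$. There is a $1$-Lipschitz function $f_v$ with $f_v(r_v)=0$ such that
\begin{equation}\label{eq:id}
f_v(x)+\Phi_v(x)-\Phi_u(x)=\gamma\qquad\text{for every vertex $x$ not under $v$.}
\end{equation}
In particular, $d(x,r_v)+\Phi_v(x)-\Phi_u(x)\ge\gamma$ for every such $x$.
\end{lemma}
\begin{proof}
Write $\ell=\ell_v$ and $H=\gamma-Db=2a+b(k+1)$. Note that $H-h_j=\min\{2a+bj,\,H\}$. Define
\[
f_v(r_w)=\begin{cases}0&\text{if }\ell(w)=0,\\ H-h_{\ell(w)}&\text{if }\ell(w)\ge1,\end{cases}
\qquad
f_v(s_{\sigma,i})=\begin{cases}\min\{a+b\,\ell(\sigma[i]),\,H\}&\text{if }\ell(\sigma)=0,\\ H-\frac12h_{\ell(\sigma)}&\text{if }\ell(\sigma)\ge1.\end{cases}
\]
Then $f_v(r_v)=0$. Every edge is a spine edge or a leg of exactly one word $\sigma$, so we check the Lipschitz condition one word at a time.

Suppose $\ell(\sigma)=0$. Along a spine edge, $f_v$ changes by at most $b$. Consider the leg at $s_{\sigma,i}$ and let $j=\ell(\sigma[i])$. If $j=0$, the values at its ends are $a$ and $0$. If $j\ge1$, they are $\min\{a+bj,H\}$ and $\min\{2a+bj,H\}$. In both cases they differ by at most $a$.

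Suppose $\ell(\sigma)\ge1$. Then $f_v$ is constant along the spine. For $w=\sigma[i]$ we have $\ell(w)\ge\ell(\sigma)$, and so $0\le h_{\ell(w)}\le h_{\ell(\sigma)}$. By~\eqref{eq:h}, the values at the ends of the leg differ by
\[
\left|h_{\ell(w)}-\tfrac12h_{\ell(\sigma)}\right|\le\tfrac12h_{\ell(\sigma)}\le a.
\]

Now let $x$ be a vertex not under $v$. If $w$ is the word of $x$ or a prefix of it, then $w$ has the same longest common prefix with $v$ as with $u$, so $\ell_v(w)=\ell_u(w)+1$. Therefore $\Phi_v(x)-\Phi_u(x)$ equals $Db+h_{\ell(w)}$ when $x=r_w$, and equals $Db+\frac12h_{\ell(\sigma)}$ when $x=s_{\sigma,i}$. Adding $f_v(x)$ gives $Db+H=\gamma$ in both cases. The last claim follows from $d(x,r_v)\ge f_v(x)-f_v(r_v)$.
\end{proof}

\subsection{Lower Bounding the Ratio}
To overcome the additive constant $\beta$, we must join many runs together. We separate them by pauses, where a \emph{pause at $x$} consists of $2D$ consecutive requests at $x$.

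\begin{lemma}\label{lem:pause}
In any metric space, an algorithm that is at $p$ before a pause at $x$ and at $p'$ after it pays at least $D\,d(p,x)+D\,d(p',x)$ during the pause.
\end{lemma}
\begin{proof}
Among the points from which the $2D$ requests are served, let $y$ be closest to $x$. Service costs at least $2D\,d(y,x)$, and movement costs at least $D\,d(p,y)+D\,d(y,p')$. The claim follows from the triangle inequality.
\end{proof}

\begin{theorem}\label{thm:main}
For every integer $D\ge1$ and every $\epsilon\in(0,1)$, there is a finite metric space on which every $c$-competitive randomized algorithm has $c\ge c_D-\epsilon$.
\end{theorem}
\begin{proof}
Take $q=\lceil6/\epsilon\rceil$ and $m=\lceil36D/\epsilon\rceil$. The space is the vertex set of $G$ with the truncated metric $\bar d=\min\{d,\gamma\}$. Truncation lets the offline page return cheaply between runs. The request sequence starts with a pause at $r_\emptyset$. It continues with $N$ independent runs, each followed by a pause at its last request.

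\paragraph{Offline Cost.} The offline player knows each word $\sigma$, and follows Lemma~\ref{lem:delib} on the caterpillar of $\sigma$. Moving to $s_{\sigma,1}$ just before the run costs at most $D\gamma$. The run costs at most $m(a+Db)$. Serving the following pause from $s_{\sigma,m}$ costs at most $2Da\le D\gamma$. Hence, for every outcome of the words,
\begin{equation}\label{eq:opt}
\OPT\le N\big(m(a+Db)+2D\gamma\big)+O(1),
\end{equation}
where the last term covers the initial pause and does not depend on $N$.

\paragraph{One Online Step.} Let $\bar\Phi_u=\min\{\Phi_u,D\gamma\}$. This function is $D$-Lipschitz for $d$ and takes values in $[0,D\gamma]$, so it is $D$-Lipschitz for $\bar d$. For a child $v$ of $u$, consider
\[
\Delta_v(x)=\bar d(x,r_v)+\bar\Phi_v(x)-\bar\Phi_u(x).
\]
By Lemma~\ref{lem:move}, $\Delta_v(x)\ge\bar d(x,r_v)\ge0$ for every $x$. We claim that $\Delta_v(x)\ge\gamma$ when $x$ is not under $v$. This is clear if $d(x,r_v)\ge\gamma$. Otherwise $\Phi_u(x)\le\Phi_v(x)\le D\,d(x,r_v)<D\gamma$. Then none of the three terms is truncated, and Lemma~\ref{lem:serve} applies.

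\paragraph{Online Cost.} Fix a run with word $\sigma$. Let $p_0$ be the position of the page before the run, and $p_t$ its position after step $t$ of the run. Condition on the algorithm's random choices and on all requests before step $t$. This fixes $p_{t-1}$ and $\sigma[t-1]$, while $\sigma[t]$ is a uniformly random child of $\sigma[t-1]$. Since $p_{t-1}$ lies under at most one child,
\[
\E\big[\Delta_{\sigma[t]}(p_{t-1})\big]\ge(1-1/q)\gamma.
\]
The move at step $t$ costs at least $\bar\Phi_{\sigma[t]}(p_{t-1})-\bar\Phi_{\sigma[t]}(p_t)$. Summing over $t$, the potentials telescope, and
\[
\E\big[\text{cost of the run}+\bar\Phi_\sigma(p_m)-\bar\Phi_\emptyset(p_0)\big]\ge(1-1/q)m\gamma.
\]
Here $\bar\Phi_\emptyset(p_0)\ge0$. Also $\bar\Phi_\sigma(p_m)\le D\,\bar d(p_m,r_\sigma)$, which by Lemma~\ref{lem:pause} is at most the cost of the following pause. Therefore $\E[\ALG]\ge N(1-1/q)m\gamma$.

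The inequality $\E[\ALG]\le c\cdot\OPT+\beta$ holds for each fixed sequence, and so also on average over the words. Using~\eqref{eq:opt}, letting $N\to\infty$, and recalling that $c_D\le3$, we obtain
\[
c\ge\frac{(1-1/q)m\gamma}{m(a+Db)+2D\gamma}=c_D\cdot\frac{1-1/q}{1+2Dc_D/m}\ge c_D-\frac3q-\frac{18D}{m}\ge c_D-\epsilon.\qedhere
\]
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:main} show that $c_D$ is exactly the best ratio that randomized algorithms can guarantee over all metric spaces. The decoys are essential, since a single caterpillar is a tree and admits ratio $2+1/(2D)$~\cite{CLRW}. One might hope to defeat them by seeing a few requests in advance, but for large pages this helps very little.

\begin{corollary}
On the space of Theorem~\ref{thm:main}, an algorithm that sees the next $L$ requests before each move has competitive ratio at least $(c_D-\epsilon)/(1+L/D)$.
\end{corollary}
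\begin{proof}
Let $p_t$ be its positions, with $p_t=p_0$ for $t<0$. The delayed positions $p_{t-L}$ define an online algorithm without lookahead. Delaying does not increase the movement cost. It increases the service cost by at most $\sum_t d(p_{t-1-L},p_{t-1})$, which is at most $L$ times the total distance moved. So the total cost grows by a factor of at most $1+L/D$.
\end{proof}

\section{Normed Spaces}\label{sec:norm}
We now allow the page to occupy any point of a normed space. It is not enough to embed $G$ isometrically, because the new points may help the algorithm. For example, add a vertex $y_w$ for each word $w$, joined to $r_w$ at length $2a$ and to $y_v$ at length $b$ for each child $v$ of $w$. This preserves all distances in $G$. Yet an algorithm that follows the new vertices pays only $2a+b+Db<\gamma$ per request of a run.

We therefore use the transportation norm, also known as the Arens--Eells or Lipschitz-free norm~\cite{Wea}. Every Lipschitz function on $G$ extends linearly to this space with the same Lipschitz constant, so the identity~\eqref{eq:id} can be used at all of its points.

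\begin{theorem}\label{thm:norm}
Let $D\ge1$ be an integer. Every normed space admits a deterministic $c_D$-competitive algorithm. For every $\epsilon>0$, there is a finite-dimensional normed space on which every $c$-competitive algorithm, deterministic or randomized, has $c\ge c_D-\epsilon$.
\end{theorem}
\begin{proof}
For the upper bound we follow~\cite{CLRW} and keep the page at the expected position of random dictatorship. By convexity of the norm, each service cost and each movement cost is at most the corresponding expected cost of random dictatorship. Theorem~\ref{thm:upper} then applies.

\paragraph{The Space.} Let $X$ be the vertex set of $G$, with the untruncated metric $d$. For $g,\mu\in\mathbb R^X$ write $\langle g,\mu\rangle=\sum_xg(x)\mu(x)$. On the vectors whose coordinates sum to zero, define the norm
\[
\|\mu\|=\max\{\langle g,\mu\rangle: g\text{ is $1$-Lipschitz}\}.
\]
It is convenient to work in a translate of this space, namely the vectors whose coordinates sum to one. Coordinates may be negative. We identify a vertex $x$ with its indicator vector $\delta_x$, so that $\|\delta_x-\delta_y\|=d(x,y)$. If $g$ is $L$-Lipschitz and $g(x)=0$, then every position $\mu$ satisfies
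\begin{equation}\label{eq:dual}
|\langle g,\mu\rangle|=|\langle g,\mu-\delta_x\rangle|\le L\,\|\mu-\delta_x\|.
\end{equation}

We use runs and pauses as in Theorem~\ref{thm:main}, with one change. Each run takes place in its own translated copy of $G$, whose vertex $r_\emptyset$ is the location of the preceding pause. The offline page then travels at most $2a+b\le\gamma$ from the end of one spine to the vertex $s_{\sigma,1}$ of the next. So~\eqref{eq:opt} still holds. We analyze each run in the coordinates of its own copy. We may assume that $\E[\ALG]$ is finite, so that all expectations below exist.

\paragraph{One Online Step.} Fix a word $u$ of length less than $m$. For each child $v$, let
\[
e_v=f_v+\Phi_v-\Phi_u-\gamma.
\]
By Lemmas~\ref{lem:move} and~\ref{lem:serve}, $e_v$ is $(2D+1)$-Lipschitz and vanishes at every vertex not under $v$. The words at both ends of an edge are prefixes of a single word $\sigma$. So for each edge, at most one child $v$ has an end of that edge under it. It follows that the sum $e=\sum_ve_v$ over all $q$ children is still $(2D+1)$-Lipschitz. Also $e(r_u)=0$.

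Let $\mu$ be the position of the page before the next request, let $v$ be a uniformly random child, and let $C=\|\mu-\delta_{r_v}\|$ be the service cost. By~\eqref{eq:dual}, $C\ge\langle f_v,\mu\rangle$. Since the coordinates of $\mu$ sum to one,
\[
\E_v\big[C+\langle\Phi_v-\Phi_u,\mu\rangle\big]\ge\gamma+\frac1q\langle e,\mu\rangle\ge\gamma-\eta\,\|\mu-\delta_{r_u}\|,\qquad\text{where }\eta=\frac{2D+1}{q}.
\]
For every child, $\|\mu-\delta_{r_u}\|\le C+2a+b\le C+\gamma$. Hence
\[
\E_v\big[(1+\eta)C+\langle\Phi_v-\Phi_u,\mu\rangle\big]\ge(1-\eta)\gamma.
\]

\paragraph{Online Cost.} A subsequent move from $\mu$ to $\mu'$ costs at least $\langle\Phi_v,\mu-\mu'\rangle$. Let $\mu_0$ and $\mu_m$ be the positions before and after a run with word $\sigma$. Telescoping as before,
\[
\E\big[(1+\eta)\cdot\text{cost of the run}+\langle\Phi_\sigma,\mu_m\rangle-\langle\Phi_\emptyset,\mu_0\rangle\big]\ge(1-\eta)m\gamma.
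\]
By~\eqref{eq:dual}, the last two terms contribute at most $D\|\mu_m-\delta_{r_\sigma}\|+D\|\mu_0-\delta_{r_\emptyset}\|$. By Lemma~\ref{lem:pause}, each pause pays for both the final term of the run before it and the initial term of the run after it. Summing over runs gives $(1+\eta)\E[\ALG]\ge N(1-\eta)m\gamma$. Together with~\eqref{eq:opt}, letting $N\to\infty$ yields
\[
c\ge\frac{1-\eta}{1+\eta}\cdot\frac{c_D}{1+2Dc_D/m}.
\]
This is at least $c_D-\epsilon$ once $q$ and $m$ are large enough.
\end{proof}

\section{Open Questions}
Our results determine the ratio in the worst case over spaces, and leave open how it depends on the space. The metric of Theorem~\ref{thm:main} has $\exp(O((D/\epsilon)\log(2/\epsilon)))$ points. It would be interesting to know how many points are needed to come within $\epsilon$ of $c_D$, and whether that number can be independent of $D$.

Next, the norm in Theorem~\ref{thm:norm} is tailored to the decoy graph. We do not know the optimal ratio in high-dimensional Euclidean space or in $\ell_\infty$. The example at the start of Section~\ref{sec:norm} shows that compromise points can defeat our adversary, and it is natural to ask whether an online form of deliberation can exploit them in general.

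Finally, we have not narrowed the gap for deterministic algorithms on general metrics. An adversary for that problem reacts to the algorithm's moves. A decoy may then let the algorithm postpone its choice among past requests, so our argument does not carry over directly.

\end{document}
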